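\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\Card}{\operatorname{Card}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dgk}{d_{g,k}^{\mathrm{Cur}}}

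\begin{document}

\title[The stability degree of curves of given gonality]{Wild monodromy and the stability degree of curves of given gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curves, stable reduction, gonality, wild monodromy}

\begin{abstract}
We compute the stability degree of curves of genus $g$ and gonality $k$ over number fields, for all $g\geq 2$ and all $k$. It equals the Minkowski bound $M(2g)$ exactly when $k$ is at least the largest prime $p$ with $p(p-1)\leq 2g$. The proof rests on a classification of the representations of wild inertia that occur in the cohomology of $k$-gonal curves over $p$-adic fields.
\end{abstract}

\maketitle

\section{Introduction}
\stepcounter{subsection}

\subsubsection{} Let $C$ be a curve of genus $g\geq 2$ over a number field $K$. By the theorem of Deligne and Mumford \cite{DM69} it acquires stable reduction over a finite extension of $K$. The least degree $d(C)$ of such an extension is the stability degree of $C$. Philip proves in \cite{Phi26} that the largest value of $d(C)$ in genus $g$ is the Minkowski bound
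\[
M(2g)=\prod_{p}p^{r(2g,p)},\qquad r(2g,p)=\sum_{i\geq 0}\Big\lfloor \frac{2g}{p^i(p-1)}\Big\rfloor .
\]
We solve the same problem on each stratum of the stratification of the moduli space by gonality. Here the gonality of $C$ is the least degree of a non-constant map $C_{\overline K}\to\PP^1$, and its possible values are the integers $k$ with $2\leq k\leq (g+3)/2$. Let $\dgk$ be the largest value of $d(C)$ for $C$ of genus $g$ and gonality $k$ over a number field, and put
\[
r_k(2g,p)=\begin{cases} r(2g,p) & \text{if } p\leq k,\\[2pt]
\min\Big(\big\lfloor \frac{2g}{p-1}\big\rfloor,\ v_p\big((2g+2k-2)!\big)\Big) & \text{if } p>k.\end{cases}
\]

\begin{theo}[Theorem~\ref{theo:main}]\label{theo:intro}
For all $g\geq 2$ and $2\leq k\leq (g+3)/2$ we have
\[
\dgk=\prod_p p^{r_k(2g,p)},
\]
and $d(C)$ divides this number for every curve $C$ of genus $g$ and gonality $k$ over a number field. If $k\leq 5$, there is an integer $N$ such that the maximum is attained over every number field containing $\mu_N$.
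\end{theo}

\begin{cor}[Corollary~\ref{cor:threshold}]
Let $p_g$ be the largest prime such that $p_g(p_g-1)\leq 2g$. There is a curve of genus $g$ and gonality $k$ with $d(C)=M(2g)$ if and only if $p_g\leq k\leq (g+3)/2$.
\end{cor}

The largest value of $k$ gives back the theorem of \cite{Phi26} for $g\geq 2$. The corollary shows that $M(2g)$ is already attained in gonality $p_g\sim\sqrt{2g}$, and in no smaller gonality. At the other end, for hyperelliptic curves, the formula reads
\[
d_{g,2}^{\mathrm{Cur}}=2^{2g-1-v_2(g+1)}\,(2g+2)!\,.
\]
In genus $10$, for example, the quotient $M(20)/d_{10,k}^{\mathrm{Cur}}$ is $3^5\cdot 5^2$, $5^2$, $5$, $1$, $1$ for $k=2,\dots,6$. For $g\leq 20$ we have $p_g\leq 5$, so $M(2g)$ is attained over a cyclotomic field. For $k\geq 6$ we do not control the field of definition of the extremal curves, and we do not make $N$ explicit.

\subsubsection{} Theorem~\ref{theo:intro} is deduced from a local classification. For a curve $C$ over a $p$-adic field, let $P_C$ be the image of wild inertia acting on the $\ell$-adic $H^1$ of $C$, and let $\chi_C$ be the character of this action.

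\begin{theo}[See Theorem~\ref{theo:local}]\label{theo:introlocal}
Let $g$ and $k$ be as above, let $G$ be a finite $p$-group and let $\chi$ be a faithful character of $G$ of degree $2g$. There is a curve $C$ of genus $g$ and gonality $k$ over a $p$-adic field with $(P_C,\chi_C)\simeq (G,\chi)$ if and only if one of the following holds.
\begin{itemize}
\item[$(i)$] We have $p\leq k$, and $\chi$ is rational-valued and symplectic.
\item[$(ii)$] We have $p>k$, and $\chi+2k-2$ is a permutation character.
\end{itemize}
\end{theo}

The conditions on $\chi$ in $(i)$ hold for every abelian variety. At $p=2$, for instance, the wild monodromy of any abelian variety of dimension $g$ is thus also that of a hyperelliptic curve of genus $g$.

\smallskip

Lehr and Matignon \cite{LM06} and Chr\'etien and Matignon \cite{CM13} construct $p$-cyclic covers of the line with maximal wild monodromy, in genus $2$ for $p=2$ and in certain higher genera with potentially good reduction. For covers of the line of degree less than $p$, Spencer \cite{Spe24} computes the wild conductor exponent from the branch locus. The underlying principle goes back to Deligne and Illusie \cite{Ill81} and Vidal \cite{Vid04}.

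\subsubsection{} We follow \cite{Phi22,Phi26} in passing from local to global curves by Krasner's lemma and approximation. The local curves, however, have to be built differently. Those of \cite{Phi26} at $p=2$ and $p=3$ are close to trees of rational curves with $g$ elliptic tails. In characteristic $0$ such trees are Brill--Noether general \cite{EH86}, so the nearby smooth curves have maximal gonality. In characteristic $p$ the same trees are limits of Artin--Schreier covers of the line. For $p\leq k$ we therefore work first over $\F_q((t))$, and then move to very ramified $p$-adic fields.

A second difficulty concerns the upper bound. A pencil of degree $k$ need not be defined over the base field, and wild inertia may permute several of them. We show that this can only happen on a quotient curve of small genus.

\subsubsection{} The first part of the paper proves that the conditions of Theorem~\ref{theo:introlocal} are necessary. The second part gives three lemmas on the behaviour of monodromy in families of covers. They are used in the third part to construct curves with prescribed wild monodromy. The last part contains the computation of $\dgk$.

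Throughout, $g\geq 2$ and $2\leq k\leq (g+3)/2$. Unless it is called nodal, a curve is smooth, projective and geometrically connected.

\section{The wild monodromy of curves of small gonality}

\subsection{Finite monodromy groups}\label{sub:recall}

\subsubsection{} Let $F$ be a local field, that is a finite extension of $\Q_p$ or of $\F_p((t))$, and let $\ell\neq p$ be a prime. The wild inertia group $W_F\subset G_F$ is a free pro-$p$ group of infinite rank \cite[7.5.1]{NSW08}. It does not change under tame extensions of $F$.

Let $C/F$ be a curve with Jacobian $J(C)$. We recall the following from \cite[Expos\'e IX, \S 4]{SGA7}. The semi-simplification of the action of inertia on $H^1(C_{\overline F},\Q_\ell)$ has a finite image $\Phi_C$, the finite monodromy group, and its character is integer-valued and independent of $\ell$. The image $P_C$ of $W_F$ is the $p$-Sylow subgroup of $\Phi_C$, and $\Phi_C/P_C$ is cyclic. We write $\chi_C$ for the character of $P_C$, or of $W_F$, on $H^1$. It is a faithful rational-valued character of $P_C$, and it is symplectic because of the cup product. It is also the Brauer character of $J(C)[\ell]$.

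For a curve $C$ of genus $g$ over a number field we have
\begin{equation}\label{eq:lcm}
d(C)=\operatorname*{lcm}_v\ \Card \Phi_{C,v},\qquad \Card\Phi_{C,v}\mid M(2g),
\end{equation}
where $v$ runs over the finite places. The equality is \cite[Theorem 2.4]{Phi22} combined with \cite[Theorem 2.4]{DM69}. The divisibility is \cite[Corollary 6.3]{SZ98}.

\subsubsection{} We use Krasner's lemma in the following form. Over a henselian valued field, the isomorphism class of the fiber of a finite \'etale group scheme at a rational point is locally constant for the valuation topology. This holds because \'etale maps are open on rational points; see \cite[\S 3.5]{Poo17}.

\subsection{A Riemann--Hurwitz formula for wild inertia}

\subsubsection{} The next formula is an instance of the principle of \cite{Ill81,Vid04} and is close to the results of \cite{Spe24}. We give a direct proof, by an argument of Deligne and Lusztig \cite[\S 3]{DL76}.

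\begin{prop}\label{prop:RH}
Let $f\colon C\to D$ be a morphism of curves of degree $m<p$ over a $p$-adic field $F$. Let $\pi_f$ be the permutation character of $W_F$ on the ramification points of $f$, a point $x$ being counted $e_x-1$ times. Then
\[
\chi_C-2=m(\chi_D-2)+\pi_f .
\]
\end{prop}

\begin{proof}
The Galois closure of $F(C)/F(D)$ has degree dividing $m!$, which is prime to $p$. After a tame extension of $F$ we thus have a Galois cover of curves $Y\to D$, with group $\Gamma$ of order prime to $p$, and a subgroup $\Delta$ of index $m$ with $C=Y/\Delta$. Let $U=D\setminus B$ be an affine open subset over which $Y$ is \'etale, and let $V\subset Y$ be its preimage. All cohomology groups below are geometric.

For $\sigma\in W_F$ and $\gamma\in\Gamma$, let $\tau(\sigma,\gamma)$ be the trace of $\sigma\gamma$ on $H^0(V,\Q_\ell)-H^1(V,\Q_\ell)$. It equals $2$, minus the trace on $H^1(Y,\Q_\ell)$, minus the number of fixed points on $Y\setminus V$. It is independent of $\ell\neq p$. Indeed, $\sigma\gamma$ induces an automorphism of the semi-abelian reduction of $J(Y)$, and its trace on $H^1(Y,\Q_\ell)$ is the trace on the abelian part plus twice the trace on the character lattice of the torus.

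We claim that $\tau(\sigma,\gamma)=0$ for $\gamma\neq 1$. Take for $\ell$ a prime dividing the order of $\gamma$. Choose a non-empty finite closed subset $Z\subset U$, with preimage $Z'\subset V$. There is an exact sequence with coefficients in $\Z_\ell$
\[
0\to H^0(V)\to H^0(Z')\to H^1(V,Z')\to H^1(V)\to 0 .
\]
Over the complex numbers $U$ retracts onto a graph with vertex set $Z$, so the two middle terms are free $\Z_\ell[\Gamma]$-modules. The group $W_F$ acts on them through a finite $p$-group $P$ commuting with $\Gamma$. Since $\ell\neq p$, they are projective $\Z_\ell[P\times\Gamma]$-modules. Their characters thus vanish on the elements of order divisible by $\ell$ \cite[\S 16.2]{Ser77}, which proves the claim.

Taking invariants, the traces of $\sigma$ on $H^0-H^1$ of $V/\Delta$ and of $U$ are $\tau(\sigma,1)/\Card\Delta$ and $\tau(\sigma,1)/\Card\Gamma$. Hence
\[
2-\chi_C(\sigma)-\Card\,(f^{-1}B)^\sigma=m\big(2-\chi_D(\sigma)-\Card B^\sigma\big).
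\]
As $m<p$, the element $\sigma$ fixes every point above a point of $B^\sigma$. It follows that $m\Card B^\sigma-\Card\,(f^{-1}B)^\sigma=\pi_f(\sigma)$, and the formula is proved.
\end{proof}

\subsection{Curves with many pencils}

\subsubsection{} The following lemma is in the spirit of Accola's work \cite{Acc79} on Castelnuovo's inequality. The bound is the genus of a smooth plane curve of degree $c+1$.

\begin{lem}\label{lem:pencils}
Let $D$ be a curve over an algebraically closed field of characteristic $0$ and let $c\geq 2$. Suppose that its function field $E$ is generated by distinct rational subfields $E_1,\dots,E_s$ of index $c$, with $s\geq c$. Then $g(D)\leq c(c-1)/2$.
\end{lem}

\begin{proof}
Let $M$ be a subfield generated by some of the $E_i$. These all have the same index $a$ in $M$. If $M'=ME_j$ and $m=[M':M]$, Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti09} gives
\[
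g(M')\leq m\,g(M)+(m-1)(am-1).
\]
If $g(M)\leq (a-1)^2$, the right-hand side is at most $(am-1)^2$. By induction, $g(M)\leq(a-1)^2$ for every such $M$.

Suppose first that two of the $E_i$ generate a proper subfield of $E$. Enlarge it to a maximal proper subfield $M$ of the above kind. Then $E=ME_j$ for some $j$, and $c=am$ with $a,m\geq 2$. We have $a+m\leq c/2+2$, so
\[
g(D)\leq m(a-1)^2+(m-1)(c-1)=c(a+m-3)+1\leq c(c-1)/2 .
\]

Suppose now that any two of the $E_i$ generate $E$. Let $f_1,\dots,f_c\colon D\to\PP^1$ correspond to $E_1,\dots,E_c$, and extend this sequence periodically. Put $L_j=f_1^*\OO(1)\otimes\dots\otimes f_j^*\OO(1)$ and $L_0=\OO_D$. A general fiber $Z$ of $f_j$ consists of $c$ points, and each $f_i$ with $i\not\equiv j \bmod c$ is injective on $Z$. Fix $\min(j,c)$ points of $Z$ and single out one of them. Using the $\min(j,c)-1$ pencils that precede $f_j$, one for each remaining point, we get a section of $L_j$ which vanishes at the remaining points and not at the chosen one. Hence $h^0(L_j)-h^0(L_{j-1})\geq \min(j,c)$. For $j$ large this gives
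\[
jc+1-g(D)=h^0(L_j)\geq jc+1-c(c-1)/2 .\qedhere
\]
\end{proof}

\subsubsection{} We can now treat pencils which are only defined over $\overline F$.

\begin{prop}\label{prop:perm}
Let $C$ be a curve over a $p$-adic field $F$ such that $C_{\overline F}$ has a map of degree $k<p$ to $\PP^1$. Then $\chi_C+2k-2$ is a permutation character of $P_C$.
\end{prop}

\begin{proof}
The map defines a rational subfield of index $k$ in $\overline F(C)$. The number of its conjugates under $W_F$ is a power of $p$, and their compositum is stable under $W_F$. By Galois descent, after a tame extension of $F$, this compositum corresponds to a morphism $f\colon C\to D$ of curves over $F$. Let $m$ be its degree and write $k=mc$. Proposition~\ref{prop:RH} gives
\[
\chi_C+2k-2=m(\chi_D+2c-2)+\pi_f .
\]
It is enough to show that $\chi_D+2c-2$ is a permutation character of $W_F$. The left-hand side is then the character of a $W_F$-set, and the action on this set factors through $P_C$.

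If there is only one conjugate, then $c=1$ and $\chi_D=0$. Otherwise there are at least $p>c$ conjugates, and Lemma~\ref{lem:pencils} gives
\[
2g(D)\leq c(c-1)\leq (p-1)(c-1)<p(p-1).
\]
As $p$ is odd, a non-trivial irreducible character $\psi$ of a $p$-group has field of values $\Q(\mu_{p^j})$ with $j\geq 1$. The sum of its Galois conjugates has degree $(p-1)p^{j-1}\psi(1)$, and this is less than $p(p-1)$ only if $\psi$ is linear of order $p$. In that case the sum is the regular character of a quotient $\Z/p\Z$, minus $1$. Thus $\chi_D$ is made of trivial characters and of at most $c-1$ such sums, and $\chi_D+2c-2$ is a permutation character.
\end{proof}

\section{Wild monodromy in families of covers}

\subsection{Smoothing nodal covers}

\subsubsection{} Let $\mH$ be the stack over $\Z$ of pairs $(Y,f)$, where $Y$ is a geometrically connected projective nodal curve of arithmetic genus $g$ and $f\colon Y\to\PP^1$ is finite of degree $k$ and generically \'etale on every component. It is algebraic, being open in the stack of stable maps.

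The cotangent complex of such an $f$ is perfect, of amplitude $[-1,0]$, and supported on the finite set where $f$ is not \'etale. So the deformations of $(Y,f)$ are unobstructed, and they are given by independent local deformations at the points of this set. In particular $\mH$ is smooth over $\Z$. At a node $uv=0$ the function $f$ extends to the deformation $uv=\epsilon$, so the pairs with $Y$ smooth are dense in every fiber of $\mH$. In characteristic $0$, deforming $u^e$ to $u^e+\epsilon u+\epsilon'$ shows in the same way that the simply branched covers are dense.

The simply branched covers form a geometrically irreducible stack over $\Q$, which is a quasi-projective variety if $k\geq 3$ \cite{Ful69}. Since $k\leq (g+3)/2$, the general one has a source of gonality exactly $k$ \cite{AC81}. We denote by $\mU\subset\mH_\Q$ the dense open substack of simply branched covers whose source is smooth of gonality $k$.

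\subsubsection{} Our first lemma is a variant of the specialization theorem of \cite[Section 3]{Phi26}.

\begin{lem}\label{lem:smooth}
Let $F$ be a local field, $(Y,f)\in\mH(F)$, and $\mV\subset\mH_F$ a dense open substack over which the curves are smooth. There is a point $(C,f')\in\mV(F)$ such that $\Pic^0(Y)[\ell]$ is isomorphic to a Galois submodule of $J(C)[\ell]$.
\end{lem}

\begin{proof}
By \cite[Th\'eor\`eme 6.3]{LMB00} there is a smooth morphism $S\to\mH_F$ from a scheme, and a point $s\in S(F)$ above $(Y,f)$. The relative $\Pic^0$ is a semi-abelian scheme over $S$ \cite[9.4, Theorem 1]{BLR90}, so its $\ell$-torsion is \'etale and separated. Over the henselization of $S$ at $s$, its finite part is a subgroup isomorphic to the pull-back of $\Pic^0(Y)[\ell]$. We may thus replace $S$ by a connected pointed \'etale neighborhood of $s$ over which this pull-back embeds in $\Pic^0[\ell]$. As $S$ is smooth and has a rational point, $S(F)$ is Zariski dense. It therefore meets the preimage of $\mV$, which is open and non-empty.
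\end{proof}

\subsection{From characteristic $p$ to characteristic $0$}

\subsubsection{} Krasner and Deligne \cite{Del84} view $\F_q((t))$ as a limit of very ramified $p$-adic fields. We need a version of this idea that carries a cover along.

\begin{lem}\label{lem:transfer}
Let $F_0=\F_q((t))$ and let $L_0/F_0$ be a totally ramified Galois extension with group $I$. There is an integer $N$ such that every $p$-adic field $F$ containing $\mu_N$ has a totally ramified Galois extension $L$ with group $I$.

Suppose moreover that $L_0=F_0(J(C_1)[\ell])$ for some $(C_1,f_1)\in\mH(F_0)$ with $C_1$ smooth. Then we can choose $N$ and $L$ so that there is also $(C,f)\in\mH(F)$ with $C$ smooth, $L=F(J(C)[\ell])$ and $J(C)[\ell]\simeq J(C_1)[\ell]$ as $I$-modules.
\end{lem}

\begin{proof}
Let $\Z_q$ be the ring of Witt vectors of $\F_q$. Let $\OO^\dagger$ be the ring of series $\sum_{i\in\Z}a_it^i$, with $a_i\in\Z_q$, which converge on some annulus $\rho\leq|t|<1$. It is a henselian discrete valuation ring with uniformizer $p$ and residue field $F_0$ \cite[\S 2]{Mat95}.

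Write $L_0=F_0[X]/(\overline\Pi)$ with $\overline\Pi$ an Eisenstein polynomial. Lift it to a monic polynomial $\Pi$ whose other coefficients lie in $t\Z_q[[t]]$. Its constant term is then $t$ times a unit of $\Z_q[[t]]$. Since $\OO^\dagger$ is henselian, $\OO^\dagger[X]/(\Pi)$ is an \'etale $I$-torsor. In the second situation, $(C_1,f_1)$ lifts to $\OO^\dagger$ by the smoothness of $\mH$, applied on a chart as in Lemma~\ref{lem:smooth}. The $\ell$-torsion of the Jacobian of the lift is the twist of the $I$-module $J(C_1)[\ell]$ by our torsor, because this is true over the residue field.

All these data are defined over a finitely generated subring $R\subset\OO^\dagger$, and the elements of $R$ converge on a common annulus. Take $N=(q-1)p^j$ with $j$ large. If $F\supset\mu_N$, then $F$ contains $\Z_q$ and a uniformizer $\varpi$ of $F$ lies in this annulus. We base change along the homomorphism $R\to F$ given by $t\mapsto\varpi$. The polynomial $\Pi$ becomes an Eisenstein polynomial, so the torsor becomes a totally ramified field extension $L/F$ with group $I$. The lifted cover becomes the required $(C,f)$.
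\end{proof}

\subsection{Degenerating families of Artin--Schreier curves}

\subsubsection{} Let $\kappa$ be the perfect closure of the maximal tamely ramified extension of $\F_p((t))$. It is a henselian field containing $\overline\F_p$. It is a union of local fields $F_0$, and $G_\kappa=W_{F_0}$ for each of them. As $\kappa$ is perfect and $G_\kappa$ is pro-$p$, every element of an \'etale $\kappa$-algebra is an $m$-th power for every $m\geq 1$.

\begin{lem}\label{lem:degen}
Let $\mC$ be a curve over $\kappa(s)$, of genus at least $2$, with equation $w^p-w=\phi(x)$. Let $Z\subset\overline\kappa$ be a finite Galois stable set and $c\geq1$ an integer. Suppose that for each $z\in Z$ the function $\phi(z+s^cT)$ has an expansion in $\overline\kappa[T][[s]]$, with constant term $\phi_z(T)$. Suppose also that the curves
\[
X_z\colon\ w^p-w=\phi_z(T)
\]
have positive genera, whose sum is the genus of $\mC$. Then for all small enough $s\in\kappa^\times$ the fiber $\mC_s$ satisfies $J(\mC_s)[\ell]\simeq\bigoplus_{z\in Z}J(X_z)[\ell]$ as $G_\kappa$-modules.
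\end{lem}

\begin{proof}
Let $\Lambda$ be an algebraic closure of $\kappa((s))$, with the $s$-adic valuation. For $z\in Z$, the Gauss valuation of $\Lambda(x)$ for the coordinate $T=(x-z)/s^c$ extends uniquely to $\Lambda(\mC)$, with residue field $\overline\kappa(X_z)$. These valuations are distinct. Their residue fields have positive genus, so they correspond to components of the stable reduction of $\mC_\Lambda$. Since the genera add up to that of $\mC$, the other components are rational and the dual graph is a tree. Specialization thus gives an isomorphism $J(\mC)[\ell](\Lambda)\simeq\bigoplus_zJ(X_z)[\ell]$.

This isomorphism is equivariant for the Galois group of $\kappa((s))$. An element $\sigma$ of this group sends the coordinates $(T,w)$ attached to $z$ to those attached to $\sigma z$, so it acts on $\bigsqcup_z X_z$ through its image in $G_\kappa$. Hence $J(\mC)[\ell]$ extends to a finite \'etale group scheme near $s=0$, with fiber $\bigoplus_zJ(X_z)[\ell]$ at $0$. We conclude by Krasner's lemma.
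\end{proof}

\section{Covers with prescribed wild monodromy}

\subsection{Rational symplectic characters of $p$-groups}

\subsubsection{} For odd $p$, put $h=(p-1)/2$ and $\Theta=\Z/p\Z$, and let $X$ be the curve $w^p-w=T^2$. For $p=2$, put $h=1$ and $\Theta=Q_8$, and let $X$ be the elliptic curve $w^2+w=T^3$. In both cases $X$ is a curve of genus $h$ over $\overline\F_p$ on which $\Theta$ acts. The character $\theta$ of $\Theta$ on $H^1(X)$ is its unique faithful rational-valued character of degree $2h$. We write
\[
g=nh+g_0,\qquad 0\leq g_0<h .
\]

\begin{lem}\label{lem:roquette}
Let $\chi$ be a rational-valued symplectic character of degree $2g$ of a $p$-group $G$. There are subgroups $H_i\subset G$ and homomorphisms $\varphi_i\colon H_i\to\Theta$ such that $\sum_i[G:H_i]=n$ and
\[
\chi=2g_0+\sum_i\Ind_{H_i}^G(\theta\circ\varphi_i).
\]
\end{lem}

\begin{proof}
For an irreducible character $\psi$, let $\psi^\natural$ be the sum of its Galois conjugates, doubled if $\psi$ is orthogonal. Then $\chi$ is a sum of characters $\psi^\natural$. For odd $p$ we group the trivial constituents in packets of $2h$, each of the form $\theta\circ\varphi$ with $\varphi$ trivial, and fewer than $2h$ remain. It is thus enough to show that $\psi^\natural$ has the form $\Ind_H^G(\theta\circ\varphi)$ whenever $\psi\neq 1$ or $p=2$.

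By a theorem of Roquette \cite{Roq58}, $\psi$ is induced from an irreducible character $\xi$ of a subgroup $G'$ such that $\Q(\xi)=\Q(\psi)$ and $G'/\Ker\xi$ is cyclic or, if $p=2$, dihedral, semi-dihedral or generalized quaternion. Induction preserves invariant symmetric and alternating forms, so $\psi^\natural=\Ind_{G'}^G\xi^\natural$. We may therefore assume that $G$ is one of these groups and that $\psi$ is faithful.

If $p=2$ and $\Card G\leq 2$, then $\psi^\natural=2\psi$ is the restriction of $\theta$ to a central subgroup of $Q_8$. In the other cases $G$ has a unique minimal normal subgroup, and its faithful irreducible characters are all Galois conjugate. The minimal normal subgroup lies in a subgroup $H$ isomorphic to $\Z/p\Z$ if $p$ is odd, to $\Z/4\Z$ if $p=2$ and $G$ is cyclic or dihedral, and to $Q_8$ otherwise. Let $\varphi\colon H\to\Theta$ be injective. The character $\Ind_H^G(\theta\circ\varphi)$ is rational-valued and all its constituents are faithful. Its degree is $(1-1/p)\Card G$, $\frac12\Card G$ and $\frac14\Card G$ in the three respective cases, and this is also the degree of $\psi^\natural$. The two characters are thus equal.
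\end{proof}

\subsection{A construction in characteristic $p$}

\subsubsection{} For odd $p$ we need a function with prescribed critical points. A derivative has no monomial with exponent congruent to $-1$ modulo $p$, so we cannot simply integrate a given polynomial.

\begin{lem}\label{lem:critical}
Let $p$ be odd and let $E$ be an \'etale $\kappa$-algebra of degree $n\geq 1$. There is $\phi_0\in\kappa[x,x^{-1}]$ whose derivative has $n$ simple zeros, forming a scheme isomorphic to $\operatorname{Spec}E$, and such that the following holds. If $p\nmid n+1$, then $\phi_0$ is a polynomial of degree $n+1$. If $p\mid n+1$, then $\phi_0$ has a pole of order $n-1$ at $\infty$ and a simple pole at $0$.
\end{lem}

\begin{proof}
Write $n=pn'+r$ with $0\leq r<p$. The group $G_\kappa$ acts on the $n$ points of $E$ through a $p$-Sylow subgroup of $\mfS_n$, which lies in a conjugate of $\Z/p\Z\wr\mfS_{n'}$. By Artin--Schreier theory,
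\[
E\simeq\kappa^r\times E_1[T]/(T^p-T-\gamma)
\]
with $E_1$ \'etale of degree $n'$ and $\gamma\in E_1$. Put
\[
\omega=1\ \text{ if } r=0,\qquad \omega=x^r-1\ \text{ if } 1\leq r\leq p-2,\qquad \omega=x^{p-3}-x^{-2}\ \text{ if } r=p-1 .
\]
This is a derivative, with $r$ simple zeros, all rational. Write $E_1=\kappa[x]/(Q)$ with $Q$ monic and prime to $x$ and to $\omega$. Let $z\in E_1$ be the class of $x$ and let $u=\omega(z)Q'(z)^p\in E_1^\times$. As $E_1$ is perfect, there are polynomials $A_1,A_2,A_3$ of degree less than $n'$ with
\[
A_1(z)^p=-u,\qquad A_2(z)^p=zu,\qquad A_3(z)^p=-\gamma u .
\]
For $\epsilon\in\kappa^\times$ set
\[
\omega_\epsilon=\omega\,Q^p+\epsilon^{p-1}\big(xA_1^p+A_2^p\big)+\epsilon^pA_3^p .
\]
Since $p$ is odd, $\omega_\epsilon$ has no exponent congruent to $-1$ modulo $p$. Its highest term and its polar part at $0$ are those of $\omega Q^p$. It therefore has $n$ zeros counted with multiplicity, and its termwise primitive $\phi_0$ has the stated poles. We have the expansion
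\[
\epsilon^{-p}\omega_\epsilon(z+\epsilon T)=u\,(T^p-T-\gamma)+O(\epsilon).
\]
By Hensel's lemma, for $\epsilon$ small, $\omega_\epsilon$ has $pn'$ simple zeros near the roots of $Q$, and they are in Galois equivariant bijection with the points of $E_1[T]/(T^p-T-\gamma)$. It also has $r$ simple rational zeros near those of $\omega$. These are all its zeros.
\end{proof}

\subsubsection{} We now realize the induced part of the character of Lemma~\ref{lem:roquette}.

\begin{prop}\label{prop:AS}
Let $G$, $H_i$ and $\varphi_i$ be as in Lemma~\ref{lem:roquette}, with $n\geq2$, and fix a surjection $G_\kappa\to G$. There is an Artin--Schreier cover $C_0\to\PP^1$ over $\kappa$, of genus $nh$ and ramified at $\infty$, such that $G_\kappa$ acts on $J(C_0)[\ell]$ with Brauer character $\sum_i\Ind_{H_i}^G(\theta\circ\varphi_i)$.
\end{prop}

\begin{proof}
Let $E_i/\kappa$ be the extension corresponding to $H_i$, and $E=\prod_i E_i$. Let $X_i/E_i$ be the twist of $X$ by $\varphi_i$. The character of $G_{E_i}$ on its $H^1$ is $\theta\circ\varphi_i$. Together the $X_i$ form a curve over $E$, with an equation
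\[
w^p-w=T^2+\alpha\quad(p\text{ odd}),\qquad w^2+w=T^3+\beta T+\alpha\quad(p=2),
\]
where $\alpha,\beta\in E$. For odd $p$ this is Artin--Schreier theory. For $p=2$, an elliptic curve with $j=0$ has an equation $w^2+a_3w=T^3+a_4T+a_6$ \cite[Appendix A]{Sil09}, and we can scale $a_3$ to $1$ because it is a cube. It is now enough to find a family of genus $nh$ as in Lemma~\ref{lem:degen}, in which $Z$ is the set of points of $E$ and the $X_z$ are the fibers of this curve. Below, $z\in E$ is the class of $x$ and the $B_j$ are polynomials of degree less than $n$. We use the genus formula for Artin--Schreier covers \cite[Proposition 3.7.8]{Sti09}.

\medskip

Suppose that $p=2$ and write $E=\kappa[x]/(Q)$ with $Q$ monic. Choose $\lambda\in E^\times$ with $\lambda^3=Q'(z)^2$. Choose $B_0,B_1,B_2$ with
\[
B_0(z)=\alpha,\qquad Q'(z)B_1(z)=\lambda\beta,\qquad B_2(z)^2=z,
\]
and let $\mC$ be given by
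\[
w^2+w=\phi(x)=s^{-6}Q^2\,(x+B_2^2)+s^{-2}QB_1+B_0 .
\]
Replacing $w$ by $w+s^{-3}QB_2$ turns the right-hand side into $s^{-6}xQ^2+s^{-3}QB_2+s^{-2}QB_1+B_0$, of degree $2n+1$. So $\mC$ is smooth of genus $n$. Since $x+B_2^2=(x-z)+O((x-z)^2)$, we have
\[
\phi(z+s^2T)=(\lambda T)^3+\beta\lambda T+\alpha+O(s),
\]
as required.

\medskip

Suppose that $p$ is odd. Take $\phi_0$ from Lemma~\ref{lem:critical} and identify $\operatorname{Spec}E$ with the zero scheme of $\phi_0'$. Choose $\lambda\in E^\times$ with $\lambda^2=\phi_0''(z)/2$. Choose $B_0,B_1$ with $B_0(z)=\alpha$ and $B_1(z)^p=\phi_0(z)$, and let $\mC$ be given by
\[
w^p-w=\phi(x)=s^{-2p}\big(\phi_0-B_1^p\big)+B_0 .
\]
Replacing $w$ by $w-s^{-2}B_1$ turns the right-hand side into $s^{-2p}\phi_0-s^{-2}B_1+B_0$. This function has the same poles as $\phi_0$, with the same orders, and these orders are prime to $p$. In both cases of Lemma~\ref{lem:critical} it follows that $\mC$ is smooth of genus $nh$. Since $B_1^p=\phi_0(z)+O((x-z)^p)$ and $p\geq 3$, we have
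\[
\phi(z+s^pT)=(\lambda T)^2+\alpha+O(s),
\]
as required.
\end{proof}

\subsection{The classification}

\subsubsection{} Let $G$ be a finite $p$-group and $\chi$ a faithful character of $G$ of degree $2g$.

\begin{defin}
The pair $(G,\chi)$ is \emph{$k$-admissible} if either $p\leq k$ and $\chi$ is rational-valued and symplectic, or $p>k$ and $\chi+2k-2$ is a permutation character.
\end{defin}

\begin{theo}\label{theo:local}
If $C$ is a curve of genus $g$ and gonality $k$ over a $p$-adic field, then $(P_C,\chi_C)$ is $k$-admissible.

Conversely, let $(G,\chi)$ be $k$-admissible. There is an integer $N$ with the following property. For every $p$-adic field $F\supset\mu_N$ and every dense open substack $\mV\subset\mU$, there is $(C,f)\in\mV(F)$ with $(P_C,\chi_C)\simeq(G,\chi)$.
\end{theo}

\begin{proof}
The first assertion follows from Section~\ref{sub:recall} and Proposition~\ref{prop:perm}. For the converse it is enough to find a point of $\mH(F)$ with smooth source and the right monodromy. Lemma~\ref{lem:smooth} then moves it into $\mV$ without changing the Galois module $J(C)[\ell]$.

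\medskip

\emph{The case $p\leq k$.} Choose $\ell\neq p$ to be a primitive root modulo $p$. We have $n\geq2$: for $p=2$ because $n=g$, and for odd $p$ because $p-1\leq (g+1)/2$. As $G_\kappa$ is free pro-$p$ of infinite rank, it surjects onto $G$. Lemma~\ref{lem:roquette} and Proposition~\ref{prop:AS} give a cyclic cover $C_0\to\PP^1$ of degree $p$ with $\chi_{C_0}=\chi-2g_0$. It is defined over some local field $F_0\subset\kappa$.

The point of $C_0$ above $\infty$ is rational, so $C_0(F_0)$ is infinite. Since the cover is Galois, infinitely many fibers consist of $p$ distinct rational points. Choose $g_0+k-p$ such fibers. In each of the first $g_0$ we glue two of the points together. In each of the others we attach, at one of the points, a copy of $\PP^1$ mapping isomorphically to the target. This gives a point $(Y,f)\in\mH(F_0)$, and $\Pic^0(Y)$ is an extension of $J(C_0)$ by a split torus of dimension $g_0$.

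By Lemma~\ref{lem:smooth} there is $(C_1,f_1)\in\mH(F_0)$ with $C_1$ smooth and $\Pic^0(Y)[\ell]\subset J(C_1)[\ell]$. The quotient has dimension $g_0<p-1$, or is zero. By the choice of $\ell$ the order of $\mathrm{GL}_{g_0}(\F_\ell)$ is prime to $p$, so wild inertia acts trivially on this quotient. Hence $\chi_{C_1}=\chi_{C_0}+2g_0=\chi$, and $P_{C_1}=G$ because $\chi$ is faithful. After an unramified extension of $F_0$, the extension $F_0(J(C_1)[\ell])/F_0$ is totally ramified. Lemma~\ref{lem:transfer} gives the required curve over $F$.

\medskip

\emph{The case $p>k$.} Here $p$ is odd. A surjection $G_\kappa\to G$ descends to a totally ramified $G$-extension of a local field of characteristic $p$. By Lemma~\ref{lem:transfer} there is $N$ such that every $F\supset\mu_N$ has a totally ramified $G$-extension. We fix one, so that $W_F$ surjects onto $G$.

Let $\Sigma$ be a $G$-set with character $\chi+2k-2$. It has even cardinality $2g+2k-2$, it has at least $2k-2$ orbits, and each orbit has odd cardinality. So it is a disjoint union of stable subsets $\Sigma_1,\dots,\Sigma_{2k-2}$ of odd cardinalities $n_i$: take $2k-3$ single orbits and their complement.

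For small $\epsilon\in\Q_p^\times$, consider the map $f_0\colon\PP^1\to\PP^1$ of degree $k$ given by
\[
f_0(y)=y+\epsilon^2\sum_{j=1}^{k-1}\frac1{y-j}.
\]
By Hensel's lemma its critical points are rational and of the form $j\pm\epsilon+O(\epsilon^2)$. Its critical values $a_1,\dots,a_{2k-2}$ are of the form $j\pm2\epsilon+O(\epsilon^2)$, so they are distinct. Let $x$ be the coordinate on the target. Choose $\rho\in|F^\times|$ so small that the discs $\Delta_i=\{|x-a_i|\leq\rho\}$ are disjoint and that, over $\Delta_i$, the map $f_0$ is the disjoint union of a double cover $w^2=c_i(x-a_i)$ and of a geometrically trivial cover of degree $k-2$. Let $\Delta_0\subset\PP^1$ be the complement of the open discs $\{|x-a_i|<\rho\}$. For $\rho$ small, $f_0^{-1}(\Delta_0)$ is geometrically the complement of finitely many disjoint open discs, so it is geometrically connected.

Choose a monic separable polynomial $q_i\in F[x]$ whose roots form a Galois set isomorphic to $\Sigma_i$ and lie at distance less than $\rho$ from $a_i$. On the circle $|x-a_i|=\rho$, the function $q_i/(x-a_i)^{n_i}$ is at distance less than $1$ from $1$, so it is a square. As $n_i$ is odd, the covers $w^2=c_i(x-a_i)$ and $w^2=c_iq_i(x)$ are isomorphic over this circle. We replace the first by the second over $\Delta_i$ for each $i$, and glue along the admissible covering $(\Delta_i)_{i\geq0}$.

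By rigid GAGA \cite[\S 4.5]{FvdP04} the result is an algebraic cover $f\colon C\to\PP^1$ of degree $k$ with $C$ smooth. Every geometric component of $C$ meets $f^{-1}(\Delta_0)=f_0^{-1}(\Delta_0)$, so $C$ is geometrically connected. The ramification of $f$ is simple, and the ramification points form a Galois set isomorphic to $\Sigma$. Hence $C$ has genus $g$, and Proposition~\ref{prop:RH} gives $\chi_C=\pi_f-(2k-2)=\chi$.
\end{proof}

\section{An application to the stability degree}

\subsection{The order of the wild monodromy group}

\subsubsection{} The exponent $r_k(2g,p)$ comes from the following count.

\begin{lem}\label{lem:count}
The largest order of a $p$-group $G$ in a $k$-admissible pair $(G,\chi)$ of degree $2g$ is $p^{r_k(2g,p)}$.
\end{lem}

\begin{proof}
Let $p\leq k$. By Lemma~\ref{lem:roquette}, $G$ embeds in $\Theta\wr\mfS_n$. Conversely, a $p$-Sylow subgroup of $\Theta\wr\mfS_n$, with its natural character of degree $2nh$ plus $2g_0$, is a $k$-admissible pair. The valuation of its order is $n+v_p(n!)$ for odd $p$ and $3g+v_2(g!)$ for $p=2$. In both cases this is $r(2g,p)$.

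Let $p>k$ and put $b=2g+2k-2$. The $k$-admissible pairs are those given by faithful actions of $p$-groups on $b$ points with at least $2k-2$ orbits. If the orbits have cardinalities $p^{j_1},\dots,p^{j_m}$, the largest possible group is the product of $p$-Sylow subgroups of the $\mfS_{p^{j_i}}$. It has order $p^e$ with
\[
e=\sum_{i=1}^m\frac{p^{j_i}-1}{p-1}=\frac{b-m}{p-1}.
\]
The condition $m\geq 2k-2$ means $e\leq 2g/(p-1)$, and of course $e\leq v_p(b!)$. Every $e$ between $0$ and $v_p(b!)$ comes from a partition of $b$ into powers of $p$. Indeed, the expansion of $b$ in base $p$ gives $v_p(b!)$ by Legendre's formula, and splitting a part into $p$ equal parts lowers $e$ by one. The maximum is thus $r_k(2g,p)$.
\end{proof}

\subsection{The computation of $\dgk$}

\subsubsection{} We can now prove the main theorem.

\begin{theo}\label{theo:main}
Let $g\geq2$ and $2\leq k\leq(g+3)/2$. We have
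\[
\dgk=\prod_pp^{r_k(2g,p)},
\]
and $d(C)$ divides this number for every curve $C$ of genus $g$ and gonality $k$ over a number field. The maximum is attained by a curve which has a map of degree $k$ to $\PP^1$ over its base field. If $k\leq5$, there is an integer $N$ such that it is attained over every number field containing $\mu_N$.
\end{theo}

\begin{proof}
Let $C$ have genus $g$ and gonality $k$, let $v$ be a finite place, and let $p^a$ be the order of a $p$-Sylow subgroup of $\Phi_{C,v}$. By \eqref{eq:lcm}, the divisibility will follow if we show that $a\leq r_k(2g,p)$. For $p\leq k$ this is part of \eqref{eq:lcm}. For $p>k$ and $v\mid p$ it follows from Theorem~\ref{theo:local} and Lemma~\ref{lem:count}.

Suppose that $p>k$, $v\nmid p$ and $a\geq1$. The Sylow subgroup is then cyclic. It has a faithful rational-valued character of degree $2g$, so $p^{a-1}(p-1)\leq 2g$. This gives $a\leq 2g/(p-1)$. As $p$ is odd it also gives $ap\leq 2g+1$, and so $a\leq v_p((2g+2k-2)!)$.

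\medskip

We turn to the lower bound. For each prime $p\leq 2g+1$, choose a $k$-admissible pair with $\Card G=p^{r_k(2g,p)}$. Let $N$ be a common multiple of the integers given by Theorem~\ref{theo:local} for these pairs. Let $K_0$ be any number field containing $\mu_N$, and choose a place $v_p$ of $K_0$ above each $p\leq 2g+1$.

We choose a dense open substack $\mV\subset\mU$, a smooth geometrically irreducible $\Q$-variety $S$, and a morphism $S\to\mV$ which is surjective on points with values in any field of characteristic $0$. For $k\geq6$ we take $S=\mV=\mU$. For $k\leq5$ we can take for $S$ an open subset of an affine space, as follows. If $k=2$, take the space of square-free binary forms of degree $2g+2$. If $k=3,4,5$, we use the structure theorems of Casnati and Ekedahl \cite{CE96,Cas96}; see \cite[Section 3]{LVW24} for an arbitrary base. They attach to a cover of degree $k$ one or two vector bundles on $\PP^1$, compatibly with families. They recover the cover from a global section of a bundle built from these by tensor operations, and the sections that define a cover form an open set. Let $\mV\subset\mU$ be a dense open substack on which the splitting types of the attached bundles are constant. Over any field, a vector bundle on $\PP^1$ is determined by its splitting type. So we can take for $S$ the open set of sections that define a cover in $\mV$.

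By Theorem~\ref{theo:local} and Krasner's lemma, for each $p\leq2g+1$ there is a non-empty open subset $\Omega_p\subset S((K_0)_{v_p})$ on which the wild monodromy group has order $p^{r_k(2g,p)}$. By the theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB89}, there are a finite extension $K/K_0$ in which every $v_p$ splits completely, and a point of $S(K)$ which lies in $\Omega_p$ at every place above $v_p$. If $k\leq5$, weak approximation gives such a point with $K=K_0$.

The corresponding curve $C/K$ has genus $g$, gonality $k$, and a map of degree $k$ to $\PP^1_K$. By \eqref{eq:lcm}, $d(C)$ is divisible by $p^{r_k(2g,p)}$ for every $p\leq 2g+1$. Since $r_k(2g,p)=0$ for $p>2g+1$, this concludes the proof.
\end{proof}

\subsubsection{} It remains to compare with the Minkowski bound.

\begin{cor}\label{cor:threshold}
Let $p_g$ be the largest prime such that $p_g(p_g-1)\leq2g$. Then $p_g\leq (g+3)/2$, and $\dgk=M(2g)$ if and only if $k\geq p_g$. For hyperelliptic curves we have $d_{g,2}^{\mathrm{Cur}}=2^{2g-1-v_2(g+1)}(2g+2)!$.
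\end{cor}

\begin{proof}
The first inequality follows from $p_g(p_g-1)/2\geq 2p_g-3$. Put $n_p=\lfloor2g/(p-1)\rfloor$, so that $r(2g,p)=n_p+v_p(n_p!)$. If $k<p_g$, then for $p=p_g$ we have $n_p\geq p$, and $r_k(2g,p)\leq n_p<r(2g,p)$.

Suppose that $k\geq p_g$ and let $p>k$ be a prime. Then $n_p<p$, so $r(2g,p)=n_p$. The least prime $p_0>k$ is at most $2k-1$ by Bertrand's postulate, so $n_p\leq n_{p_0}\leq p_0-1\leq 2k-2$. Hence $pn_p\leq 2g+2k-2$. It follows that $v_p((2g+2k-2)!)\geq n_p$ and $r_k(2g,p)=r(2g,p)$.

Finally let $k=2$. For odd $p$ the sum of the digits of $2g+2$ in base $p$ is even, hence at least $2$. Legendre's formula gives $v_p((2g+2)!)\leq n_p$, so $r_2(2g,p)=v_p((2g+2)!)$. At the prime $2$ we have $r(2g,2)-v_2((2g+2)!)=2g-1-v_2(g+1)$.
\end{proof}

\end{document}
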